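# On the number of level Hilbert functions of given codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_r(s)$ be the number of Hilbert functions of Artinian level algebras of codimension $r$ and socle degree $s$. For fixed $r\ge4$ we prove that $\log L_r(s)=(r-3)s\log s-s\log\log s+O(s)$. The same estimate holds for pure $O$-sequences and, with a factor $1/2$, for Gorenstein sequences. In codimension $3$ the growth is exponential. We also show that in codimension $3$ the number of level Hilbert functions of initial degree $d\ge2$ and type $t\ge2$ has order exactly $s^{d(t+1)-1}$.

*2020 Mathematics Subject Classification:* 13D40, 13H10, 05A16, 05E40.

*Keywords:* level algebra, pure $O$-sequence, Gorenstein sequence, asymptotic enumeration.

## 1. Introduction and notation

The Hilbert functions of standard graded algebras, the so-called $O$-sequences, were characterized by F. S. Macaulay in [Ma]. Level algebras and their monomial counterpart, pure $O$-sequences, were introduced by R. Stanley in [St1]. Their Hilbert functions have been studied ever since, and the memoirs [G–H–M–S] and [B–M–M–N–Z] are devoted to them.

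Complete descriptions are available for level algebras of codimension $2$ (see [Ia], [C–G]) and for Gorenstein algebras of codimension $3$ (see [St2]). Beyond these cases the picture is irregular. Already in codimension $3$ a level sequence can have arbitrarily many maxima (see [Za]), and even a pure one need not be unimodal (see [B–Z]). In the absence of a classification, one would like at least to know how many such sequences there are.

When the socle degree $s$ is fixed and the codimension $r$ tends to infinity, this problem is solved in Chapter 5 of [B–M–M–N–Z]: almost every $O$-sequence is pure, hence level. Here we fix the polynomial ring and let $s$ grow.

Denote by $L_r(s)$, $P_r(s)$ and $G_r(s)$ the numbers of level, pure and Gorenstein sequences of codimension $r$ and socle degree $s$. Denote by $O_r(s)$ the number of $O$-sequences $(1,r,h_2,\dots,h_s)$, final zeros being allowed. The partial sums of an $O$-sequence form a pure $O$-sequence (see [B–M–M–N–Z], Chapter 3), so that
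$$
O_{r-1}(s)\le P_r(s)\le L_r(s)\le O_r(s).
$$
The numbers $O_r(s)$ were estimated by S. Linusson in [Li]. For $r\ge4$ the two ends of this chain are $s^{(r-3+o(1))s}$ and $s^{(r-2+o(1))s}$. A theorem of T. Hausel constrains the first half of a pure $O$-sequence (see [Ha]). As far as we know, however, the leading term of $\log P_r(s)$ was unknown, and so was that of $\log L_r(s)$. Our first result gives the first two terms of both.

**Theorem A.** *Fix $r\ge4$. Then, as $s\to\infty$,*
$$
\log L_r(s)=(r-3)\,s\log s-s\log\log s+O(s),
$$
*and the same estimate holds for $\log P_r(s)$ and for $2\log G_r(s)$. For $r=3$ there is a constant $C$ such that $2^s\le P_3(s)\le L_3(s)\le C^s$ for all $s\ge2$.*

In particular, in fixed codimension $r\ge4$ the proportion of $O$-sequences which are level is $s^{-s}e^{O(s)}$.

In codimension $2$ one can also prescribe the type $t$. The level sequences then correspond to the partitions of $s-t+1$ with no part exceeding $t+1$ (see [C–G], Corollary 3.3), so their number has order $s^t$. In codimension $3$, polynomial growth appears once the initial degree $d$ is fixed too. Let $L(d,t;s)$ be the number of level sequences of codimension $3$, initial degree $d$, type $t$ and socle degree $s$. The characterization in [St2] shows that $L(d,1;s)$ has order $s^d$. We settle all the other types.

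**Theorem B.** *Fix $d\ge2$ and $t\ge2$. There are positive constants $C_1,C_2$ such that, for all large $s$,*
$$
C_1\,s^{d(t+1)-1}\le L(d,t;s)\le C_2\,s^{d(t+1)-1}.
$$

We do not determine the constant in the term $O(s)$ of Theorem A, nor a leading coefficient in Theorem B.

In Section 2 we bound the second difference of a level sequence from above, by applying M. Green's restriction theorem both to the algebra and to its canonical module. In Section 3 we count the sequences satisfying this bound. Section 4 contains the matching lower bounds and the proof of Theorem A. In Section 5 we construct level algebras from vector bundles on a multiple line, and in Section 6 we use them to prove Theorem B.

### Notation

We work over an algebraically closed field $k$ of any characteristic. None of our constants depends on $k$. In Sections 2, 3 and 4 the implied constants depend only on the number of variables.

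Let $S:=k[x_1,\dots,x_r]$ and let $A=S/I$ be a graded Artinian algebra with $I_1=0$. We set $h_j:=\dim_kA_j$ for $j\in\mathbb Z$. The *codimension* of $A$ is $r=h_1$, its *socle degree* is the largest $s$ with $h_s\ne0$, and its *$h$-vector* is $(h_0,\dots,h_s)$. Its *initial degree* is the least $d$ with $I_d\neq0$, so $2\le d\le s+1$.

The algebra $A$ is *level* of *type* $t$ if its socle is $A_s$ and $h_s=t$. It is *Gorenstein* if it is level of type $1$. A sequence is level (resp. Gorenstein) if it is the $h$-vector of such an algebra.

An *order ideal* is a set of monomials closed under taking divisors. A *pure $O$-sequence* counts by degree the monomials in a finite order ideal whose maximal elements all have the same degree. Equivalently, it is the $h$-vector of a monomial level algebra.

We write $M^\vee$ for the graded $k$-dual of a graded module $M$, and we put $W_A:=A^\vee(-s)$. Thus $(W_A)_i$ is dual to $A_{s-i}$, and $A$ is level if and only if $W_A$ is generated in degree $0$. Finally,
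$$
\delta_j:=h_j-2h_{j-1}+h_{j-2}.
$$

## 2. The second difference of a level sequence

We first recall Green's theorem (see [Gr], or [B–H], Theorem 4.2.12).

**Theorem 2.1.** *Let $B$ be a standard graded $k$-algebra and let $i\ge1$. Write*
$$
\dim_kB_i=\sum_{j=j_0}^{i}\binom{j+a_j}{j},\qquad a_i\ge a_{i-1}\ge\dots\ge a_{j_0}\ge0,\quad j_0\ge1 .
$$
*Then, for a general linear form $y$,*
$$
\dim_k(B/yB)_i\le\sum_{j=j_0}^{i}\binom{j+a_j-1}{j}.
$$

We only need a rough linear consequence of it. A sharp version for modules is due to O. Greco (see [Gc]). For an earlier use of Green's theorem in bounding Gorenstein sequences, see [M–N–Z].

**Lemma 2.2.** *Let $M$ be a graded $S$-module of finite length generated in degree $0$. For a general linear form $y$ and all $i\ge1$,*
$$
\dim_k(M/yM)_i\le\frac{4r}{i}\dim_kM_i .
$$

*Proof.* Suppose first that $M$ is cyclic, and expand $\dim_kM_i$ as in Theorem 2.1. Since $\dim_kM_i\le\dim_kS_i$, all the $a_j$ are at most $r-1$. For $j\ge j_0$ put
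$$
f_j:=\binom{j+a_j}{j},\qquad g_j:=\binom{j+a_j-1}{j}=\frac{a_j}{j+a_j}\,f_j,
$$
and put $f_j=g_j=0$ for $1\le j<j_0$. For $j\ge j_0$ the integer $g_j$ is the number of monomials of degree $j$ in $a_j$ variables, hence $g_1\le\dots\le g_i$. At least half of the indices $1,\dots,i$ exceed $i/2$, so
$$
\dim_k(M/yM)_i\le\sum_{j=1}^ig_j\le2\sum_{j>i/2}g_j\le\frac{4r}{i}\sum_{j>i/2}f_j\le\frac{4r}{i}\dim_kM_i .
$$

In general, a basis of $M_0$ gives a filtration of $M$ whose quotients are cyclic and generated in degree $0$. The functor $M\mapsto M/yM$ is right exact, so it suffices to add the inequalities for these quotients. ∎

**Proposition 2.3.** *Let $A$ be level of codimension $r$ and socle degree $s$. For $2\le j\le s+1$,*
$$
\delta_j\le16r^2\left(\frac{h_j}{j^2}+\frac{h_{j-2}}{(s+2-j)^2}\right).
$$

*Proof.* Both $A$ and $W:=W_A$ are generated in degree $0$. Choose a linear form $y$ general for $A$ and $W$, and then a linear form $z$ general for $A/yA$ and $W/yW$. The degree $j$ part of the Koszul complex of $y,z$ on $A$ is
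$$
0\longrightarrow A_{j-2}\longrightarrow A_{j-1}^{\oplus2}\longrightarrow A_j\longrightarrow0,
$$
and its Euler characteristic is $\delta_j$. Discarding the middle homology, we get
$$
\delta_j\le\dim_k\big(A/(y,z)A\big)_j+\dim_k\big(0:_A(y,z)\big)_{j-2}.
$$
The last space is dual to $(W/(y,z)W)_{s+2-j}$, and $\dim_kW_{s+2-j}=h_{j-2}$. Applying Lemma 2.2 twice to each summand gives the statement. ∎

## 3. An upper bound for $L_r(s)$

Proposition 2.3 bounds $\delta_j$ on one side only. The positivity of the $h_j$ supplies a bound on the other side on average, and this confines the level sequences to a simplex. We count its lattice points with the following lemma.

**Lemma 3.1.** *Let $1\le i_1<\dots<i_n\le s$ be integers and let $\kappa,B\ge1$. The number of $\gamma\in\mathbb N^n$ with $\sum_a i_a^2\gamma_a\le\kappa Bs^3$ is at most $B^n\exp\big(3(2\kappa)^{1/3}s\big)$.*

*Proof.* Since $\sum_a i_a^2\le s^3$, the disjoint cubes $\gamma+[0,1)^n$ lie in the simplex
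$$
\Big\{\,x\in\mathbb R_{\ge0}^n\ :\ \sum_a i_a^2x_a\le2\kappa Bs^3\Big\}.
$$
Its volume is
$$
\frac{(2\kappa Bs^3)^n}{n!\prod_a i_a^2}\le B^n\left(\frac{\big((2\kappa)^{1/3}s\big)^n}{n!}\right)^3\le B^n\exp\big(3(2\kappa)^{1/3}s\big).
$$
This proves the lemma. ∎

In order to treat the Gorenstein case at the same time, we count truncations.

**Proposition 3.2.** *Let $r\ge3$ and $2\le m\le s$. Let $T_r(s,m)$ be the number of vectors $(h_0,\dots,h_m)$ which begin a level sequence of codimension $r$ and socle degree $s$. Then $T_3(s,m)\le e^{O(s)}$ and, for $r\ge4$,*
$$
T_r(s,m)\le e^{O(s)}\left(\frac{s^{r-3}}{\log s}\right)^{m}.
$$

*Proof.* All the sequences of initial degree $d>m$ have the same truncation. Fix then $d$ with $2\le d\le m$, and put
$$
B:=1\quad\text{if } r=3,\qquad B:=d\,s^{r-4}\quad\text{if } r\ge4 .
$$
Let $A$ be level of codimension $r$, socle degree $s$ and initial degree $d$. If $r=3$, then $h_j\le(j+1)^2$. If $r\ge4$, we use that $A$ is a quotient of a hypersurface ring of degree $d$, whence $h_j\le d(j+1)^{r-2}$. In both cases, for $2\le j\le s+1$,
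$$
h_j/j^2\le4^rB,\qquad h_{j-2}\le Bs^2 .
$$
Write $i=s+2-j$, so that $1\le i\le s$, and let $K:=16r^2(4^r+1)$. By Proposition 2.3 the integers
$$
\gamma_i:=\big\lfloor KBs^2/i^2\big\rfloor-\delta_{s+2-i},\qquad i=1,\dots,s,
$$
are non-negative.

Summing the sequence $\delta$ three times, we find
$$
\sum_{j=0}^{s+1}\binom{s+3-j}{2}\delta_j=\sum_{j=0}^{s+1}h_j\ge0 .
$$
Since $\delta_0=1$ and $\delta_1=r-2$, it follows that
$$
\sum_{i=1}^{s}\binom{i+1}{2}\delta_{s+2-i}\ge-(r-1)\binom{s+3}{2}\ge-6rs^2 .
$$
Together with $i^2/2\le\binom{i+1}2\le i^2$, this yields
$$
\sum_{i=1}^s i^2\gamma_i\le2\sum_{i=1}^s\binom{i+1}{2}\gamma_i\le(2K+12r)\,Bs^3. \tag{3.2.1}
$$

The entries $h_j$ with $j<d$ are those of $S$. Hence $(h_0,\dots,h_m)$ is determined by $\delta_d,\dots,\delta_m$, that is, by $m+1-d$ of the $\gamma_i$. By (3.2.1) and Lemma 3.1, there are at most $e^{O(s)}B^{m+1-d}$ truncations of initial degree $d$. For $r=3$, summing over $d$ finishes the proof.

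Let $r\ge4$. Then $B^{m+1-d}\le s^{(r-4)m}d^{\,m+1-d}$. If $d\le s/\log s$, the last factor is at most $(s/\log s)^m$. Otherwise $\log d\ge\frac12\log s$. The inequality $x^me^{-\lambda x}\le(m/\lambda)^m$, valid for $x,\lambda>0$, then gives
$$
d^{\,m+1-d}\le s\,d^{\,m}\exp\big(-\tfrac12d\log s\big)\le s\,(2s/\log s)^m .
$$
We conclude again by summing over $d$. ∎

## 4. Pure sequences and Gorenstein sequences

We now need many $O$-sequences. The leading term in the next estimate is the one found in [Li]. We give a direct construction, because we also need the second term.

**Lemma 4.1.** *We have $O_2(s)=2^{s+1}-s-2$. For $n\ge3$,*
$$
\log O_n(s)\ge(n-2)\,s\log s-s\log\log s-O(s).
$$

*Proof.* An $O$-sequence $(1,2,g_2,\dots,g_s)$ has $g_j=j+1$ exactly for $j<d$, for some $d$ with $2\le d\le s+1$. The remaining $s+1-d$ entries form an arbitrary non-increasing sequence with values in $[0,d]$. Thus
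$$
O_2(s)=\sum_{d=2}^{s+1}\binom{s+1}{d}=2^{s+1}-s-2 .
$$

Let $n\ge3$ and let $s$ be large. Put $\ell:=\lceil\log s\rceil$ and $q:=\lfloor s/(\ell+1)\rfloor$. For $p=1,\dots,q$, let
$$
b_p:=(p-1)\ell+p,\qquad M_p:=\binom{b_p+n-2}{n-2}\ge\frac{\big((p-1)\ell\big)^{n-2}}{(n-2)!},
$$
and choose integers $M_p\ge m_{p,1}\ge\dots\ge m_{p,\ell}\ge0$. By Macaulay's theorem ([B–H], Theorem 4.2.10) there is an order ideal $X_p$ in the variables $x_2,\dots,x_n$ which contains

- all the monomials of degree less than $b_p$,
- exactly $m_{p,a}$ monomials of degree $b_p+a-1$, for $1\le a\le\ell$,
- no monomial of higher degree.

Since $b_{p+1}>b_p+\ell$, we have $X_p\subseteq X_{p+1}$. Let $X$ consist of the sets $x_1^{\,q+1-p}X_p$, for $p=1,\dots,q$, together with all the monomials of degree at most $s$ in $x_2,\dots,x_n$. Then $X$ is an order ideal containing all the variables, and its elements have degree at most $s$, because $q+q\ell\le s$.

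The number of monomials of $X$ of degree $q+(p-1)\ell+a$ is $m_{p,a}$ plus a quantity independent of all our choices. Hence different choices of the $m_{p,a}$ give different $O$-sequences. Setting $N:=(q-1)\ell$ and using $(q-1)!\ge((q-1)/3)^{q-1}$, we obtain
$$
O_n(s)\ge\prod_{p=1}^q\binom{M_p+\ell}{\ell}\ge\prod_{p=2}^q\left(\frac{M_p}{\ell}\right)^{\ell}\ge\left(\frac{(N/3)^{n-2}}{(n-2)!\,\ell}\right)^{N}.
$$
Since $N=s-O(s/\log s)$, the statement follows on taking logarithms. ∎

The two constructions in the next lemma are well known.

**Lemma 4.2.** *For $r\ge3$ and $s\ge2$ we have $P_r(s)\ge O_{r-1}(s)$ and $G_r(s)\ge O_{r-1}(\lfloor s/2\rfloor)$.*

*Proof.* Let $(1,r-1,g_2,\dots,g_s)$ be an $O$-sequence, realized by an order ideal $X$ in $x_1,\dots,x_{r-1}$. The monomials $x_r^{a}\mu$ with $\mu\in X$ and $a+\deg\mu\le s$ form an order ideal whose maximal elements have degree $s$. It has $g_0+\dots+g_j$ elements of degree $j$, for $j\le s$. This proves the first inequality.

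Now let $m:=\lfloor s/2\rfloor$. By the theorem of L. Billera and C. Lee (see [B–L]), for each $O$-sequence $(1,r-1,g_2,\dots,g_m)$ there is a simplicial $s$-polytope whose $h$-vector satisfies $h_j=h_{s-j}=g_0+\dots+g_j$ for $j\le m$. The face ring of its boundary is Gorenstein over every field (see [B–H], Section 5.6). Its quotient by a linear system of parameters is an Artinian Gorenstein algebra with the same $h$-vector. ∎

*Proof of Theorem A.* We have $P_r(s)\le L_r(s)=T_r(s,s)$. Gorenstein sequences are symmetric, so $G_r(s)\le T_r(s,\lfloor s/2\rfloor)$ for $s\ge4$. Thus Proposition 3.2 gives all the upper bounds. Lemmas 4.1 and 4.2 give the lower bounds, since $2^{s+1}-s-2\ge2^s$ for $s\ge2$. ∎

**Corollary 4.3.** *For fixed $r\ge4$, both $L_r(s)/O_r(s)$ and $P_r(s)/O_r(s)$ equal $s^{-s}e^{O(s)}$. For $r=3$, both equal $(\log s/s)^se^{O(s)}$.*

*Proof.* We have $O_r(s)\le L_{r+1}(s)$ by Lemma 4.2. Hence Theorem A and Lemma 4.1 give
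$$
\log O_r(s)=(r-2)\,s\log s-s\log\log s+O(s)
$$
for each $r\ge3$. It remains to compare this estimate with Theorem A. ∎

## 5. Level algebras on a multiple line

From now on $S=k[x,y,z]$, and the integers $d,t\ge2$ are fixed. Let $R:=S/(x^d)$ and let $C\subseteq\mathbb P^2$ be the corresponding curve. Then $\bigoplus_iH^0(\mathcal O_C(i))=R$ and $\omega_C\cong\mathcal O_C(d-3)$. The coordinates $y,z$ define a finite morphism $\pi\colon C\to\mathbb P^1$, with
$$
\pi_*\mathcal O_C=\bigoplus_{i=0}^{d-1}x^i\,\mathcal O_{\mathbb P^1}(-i).
$$

We obtain vector bundles on $C$ by elementary transformations, in the sense of [Mr], of the trivial bundle. Let $\Sigma$ be the set of all $m=(m_0,\dots,m_t)\in\mathbb N^{t+1}$ with $m_0+\dots+m_t=d$. For $m\in\Sigma$ put $n_j(m):=m_{j+1}+\dots+m_t$, so that
$$
d=n_{-1}(m)\ge n_0(m)\ge\dots\ge n_t(m)=0 .
$$

Fix a list $m^1,\dots,m^\sigma$ of elements of $\Sigma$, repetitions being allowed, and distinct scalars $\lambda_1,\dots,\lambda_\sigma$. Put $\xi:=x/z$ and $u_p:=y/z-\lambda_p$. Let $D_p$ be the divisor cut on $C$ by the line $y=\lambda_pz$. The $D_p$ are pairwise disjoint, and $\mathcal O_{D_p}=k[\xi]/(\xi^d)$.

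**Definition 5.1.** The sheaf $\mathcal E$ associated with the list is the kernel of
$$
\mathcal O_C^{\oplus t+1}\longrightarrow\bigoplus_{p=1}^\sigma\mathcal O_{D_p},\qquad(v_0,\dots,v_t)\longmapsto\Big(\sum_{j=0}^t\xi^{\,n_j(m^p)}\,v_j|_{D_p}\Big)_{p}.
$$
The *exponents* of the list are the integers
$$
c_{j,i}:=i+\#\{\,p\ :\ m^p_j>i\,\},\qquad 0\le j\le t,\quad0\le i\le d-1 .
$$
The list is *admissible* if $d\le c_{j,i}\le\sigma-1$ for all $j,i$, and $c_{j,i}\le c_{j',i'}$ whenever $j<j'$.

**Lemma 5.2.** *The sheaf $\mathcal E$ is locally free of rank $t+1$, and $\det\mathcal E\cong\mathcal O_C(-\sigma)$. If the list is admissible, then*
$$
\pi_*\mathcal E\cong\bigoplus_{j,i}\mathcal O_{\mathbb P^1}(-c_{j,i}).
$$

*Proof.* Let $\varepsilon_0,\dots,\varepsilon_t$ be the standard basis of $\mathcal O_C^{\oplus t+1}$. We work near $D_p$ and write $n_j=n_j(m^p)$. Since $n_t=0$ and $u_p$ is a non-zero-divisor, $\mathcal E$ has the local basis
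$$
\varepsilon_j-\xi^{n_j}\varepsilon_t\quad(0\le j<t),\qquad u_p\varepsilon_t .
$$
Hence $\mathcal E$ is locally free, and $\det\mathcal E=\mathcal O_C(-\sum_pD_p)\cong\mathcal O_C(-\sigma)$.

Let $\mathcal E_j:=\mathcal E\cap(\mathcal O_C\varepsilon_0\oplus\dots\oplus\mathcal O_C\varepsilon_j)$ and $\mathcal E_{-1}:=0$. The $j$-th coordinate identifies $\mathcal E_j/\mathcal E_{j-1}$ with an ideal sheaf $\mathcal J_j\subseteq\mathcal O_C$, which is the unit ideal away from the $D_p$. Near $D_p$, a function $v$ lies in $\mathcal J_j$ if and only if the class of $\xi^{n_j}v$ in $k[\xi]/(\xi^d)$ belongs to $(\xi^{n_{j-1}})$. Since $n_{j-1}-n_j=m_j^p$, this means that $\mathcal J_j=(u_p,\xi^{m_j^p})$ there.

Thus a local section $\sum_ix^if_i$ of $\pi_*\mathcal O_C$ belongs to $\pi_*\mathcal J_j$ if and only if $f_i$ vanishes at $\pi(D_p)$ whenever $m^p_j>i$. In other words,
$$
\pi_*\mathcal J_j\cong\bigoplus_{i=0}^{d-1}\mathcal O_{\mathbb P^1}(-c_{j,i}).
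$$
If the list is admissible and $j<j'$, then $H^1\big(\mathbb P^1,\mathcal O(c_{j',i'}-c_{j,i})\big)=0$ for all $i,i'$. So $\operatorname{Ext}^1(\pi_*\mathcal J_{j'},\pi_*\mathcal J_j)=0$, and the filtration of $\pi_*\mathcal E$ by the $\pi_*\mathcal E_j$ splits. ∎

**Proposition 5.3.** *Given an admissible list, put $s:=\sigma+d-3$. There is a level algebra of codimension $3$, initial degree $d$, type $t$ and socle degree $s$ whose $h$-vector satisfies*
$$
(1-\tau)^2\sum_{a}h_a\tau^a=(1+t\tau^\sigma)(1+\tau+\dots+\tau^{d-1})-\sum_{j,i}\tau^{\,s+2-c_{j,i}}. \tag{5.3.1}
$$

*Proof.* Let $\mathcal E^*$ be the dual bundle. By Serre duality, $H^1(\mathcal E^*(-1))$ is dual to $H^0(\mathcal E(d-2))$. The latter space vanishes by Lemma 5.2, because $c_{j,i}\ge d$. So $\mathcal E^*$ is $0$-regular, hence globally generated (see [Mu], Lecture 14).

For each point of $C$, the $t$-tuples of global sections of $\mathcal E^*$ which are dependent at that point form a subset of codimension $2$. Since $\dim C=1$, a general $t$-tuple is independent at every point. It defines a surjection $\mathcal E\to\mathcal O_C^{\oplus t}$, whose kernel is invertible and therefore isomorphic to $\det\mathcal E$. We obtain the exact sequence
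$$
0\longrightarrow\mathcal O_C(-\sigma)\longrightarrow\mathcal E\longrightarrow\mathcal O_C^{\oplus t}\longrightarrow0 .
$$

The space $H^1(\mathcal O_C(a-\sigma))$ is dual to $R_{s-a}$. Taking cohomology in all twists, we thus get an exact sequence of graded $R$-modules
$$
0\longrightarrow R(-\sigma)\longrightarrow\bigoplus_aH^0(\mathcal E(a))\longrightarrow R^{\oplus t}\longrightarrow R^\vee(-s). \tag{5.3.2}
$$
Let $W$ be the image of the last map. It is generated in degree $0$, it vanishes in degrees greater than $s$, and $\dim_kW_0=t$ since $H^0(\mathcal E)=0$. Dualizing the inclusion $W\subseteq R^\vee(-s)$, we see that $A:=W^\vee(-s)$ is a quotient of $R$. It has socle degree $s$ and $W_A=W$, so it is level of type $t$.

By (5.3.2) and Lemma 5.2,
$$
(1-\tau)^2\sum_a\dim_kW_a\,\tau^a=(t+\tau^\sigma)(1+\tau+\dots+\tau^{d-1})-\sum_{j,i}\tau^{c_{j,i}}.
$$
Replacing $\tau$ by $\tau^{-1}$ and multiplying by $\tau^{s+2}$, we find (5.3.1).

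Finally, admissibility gives $\sigma>d$ and $s+2-c_{j,i}\ge d$. Hence (5.3.1) shows that $h_a=\dim_kS_a$ for $a<d$. Since $x^d=0$ in $A$, the initial degree is $d$. Since $d\ge2$, the codimension is $3$. ∎

**Example 5.4.** Let $d=t=2$. Take the vectors
$$
(2,0,0),\ (1,1,0),\ (1,0,1),\ (0,2,0),\ (0,1,1),\ (0,0,2)
$$
with multiplicities $1,1,1,2,2,4$, so that $\sigma=11$. The pairs $(c_{j,0},c_{j,1})$ are $(3,2)$, $(5,3)$, $(7,5)$, and the list is admissible. The resulting level sequence is
$$
(1,3,5,7,9,10,11,10,9,6,2).
$$

## 6. Level sequences of given type and initial degree

It remains to see how many exponent vectors the construction produces. Put $N:=d(t+1)$. For $m\in\Sigma$, let $v(m)\in\mathbb Z^N$ be the vector whose entry $v(m)_{j,i}$ is $1$ if $m_j>i$ and $0$ otherwise. The exponents of a list are then
$$
c_{j,i}=i+\sum_pv(m^p)_{j,i}.
$$
The next lemma is the point where the hypothesis $t\ge2$ is needed.

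**Lemma 6.1.** *The vectors $v(m)$, $m\in\Sigma$, span $\mathbb Q^N$.*

*Proof.* Let $f=(f_{j,i})$ be orthogonal to all of them. Fix $j\neq j'$ and $0\le i\le d-1$. Since $t\ge2$, there is a third index $j''$. Consider the two elements of $\Sigma$ whose entries in the positions $j,j',j''$ are
$$
(i+1,\ 0,\ d-1-i)\qquad\text{and}\qquad(i,\ 1,\ d-1-i).
$$
Subtracting the corresponding equations gives $f_{j,i}=f_{j',0}$. It follows that all the entries of $f$ are equal. Each $v(m)$ has exactly $d$ entries equal to $1$, so $f=0$. ∎

*Proof of Theorem B.* We begin with the lower bound. By Lemma 6.1 we can choose $w^1,\dots,w^N\in\Sigma$ such that $v(w^1),\dots,v(w^N)$ are linearly independent. Put
$$
\sigma:=s+3-d,\qquad b:=\big\lfloor\sigma/(t+2)^2\big\rfloor,
$$
and assume that $s$ is so large that $b\ge d$. Set
$$
\mu_j:=2(j+1)b\quad(0\le j<t),\qquad\mu_t:=\sigma-b-t(t+1)b .
$$
Then $\mu_t\ge2(t+1)b$ and $\mu_0+\dots+\mu_t=\sigma-b$.

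For each $\nu\in\mathbb N^N$ with $\nu_1+\dots+\nu_N=b$ we form a list of length $\sigma$. It consists of $\nu_a$ copies of $w^a$, for each $a$, and $\mu_j$ copies of the element of $\Sigma$ having the entry $d$ in position $j$, for each $j$. Its exponents satisfy
$$
\mu_j\le c_{j,i}\le\mu_j+b+d-1<\mu_j+2b .
$$
Moreover $\mu_0\ge d$, $\mu_j+2b\le\mu_{j+1}$ for $j<t$, and $\mu_t+2b\le\sigma$. So the list is admissible, and Proposition 5.3 gives a sequence counted by $L(d,t;s)$.

Different $\nu$ give different vectors $(c_{j,i})$. By (5.3.1), the $h$-vector determines the $c_{j,i}$ up to order. Therefore
$$
L(d,t;s)\ge\frac1{N!}\binom{b+N-1}{N-1}\ge C_1s^{N-1}.
$$

For the upper bound, let $A=S/I$ be level with the given invariants. After a linear change of coordinates, $I$ contains a form of degree $d$ which is monic in $x$. As a module over $P:=k[y,z]$, the algebra $A$ is then generated by at most $d$ elements, and $W_A$ by at most $dt$ elements, all of degree less than $d$. Let
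$$
0\longrightarrow F_2\longrightarrow F_1\longrightarrow F_0\longrightarrow A\longrightarrow0
$$
be the minimal graded free resolution of $A$ over $P$.

The module $F_0$ has rank at most $d$, with generators in degrees between $0$ and $d-1$. We have $F_2\otimes_Pk\cong(0:_A(y,z))(-2)$, and $0:_A(y,z)$ is dual to $W_A/(y,z)W_A$ up to a shift. Hence $F_2$ has rank at most $dt$, with generators in degrees between $s+3-d$ and $s+2$. So the number of possibilities for the graded modules $F_0$ and $F_2$ is bounded independently of $s$.

The alternating sum of the degree generating polynomials of $F_0,F_1,F_2$ is $(1-\tau)^2\sum_a h_a\tau^a$, which vanishes to order two at $\tau=1$. Thus $F_0$ and $F_2$ determine both the rank of $F_1$, which is at most $N$, and the sum of the degrees of its generators. These degrees lie between $1$ and $s+1$. There are therefore at most $(s+1)^{N-1}$ possibilities for $F_1$, once $F_0$ and $F_2$ are given. This proves that $L(d,t;s)\le C_2s^{N-1}$. ∎

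**Remark 6.2.** For $t=1$ the vectors $v(m)$ span a space of dimension only $d+1$, and Theorem B does not extend to this case. Indeed, by [St2] the Gorenstein sequences of codimension $3$ are the symmetric sequences whose first half has an $O$-sequence as first difference. The count in the proof of Lemma 4.1 then gives
$$
L(d,1;s)=\binom{\lfloor s/2\rfloor+1}{d}\qquad\text{for } s\ge2d .
$$

Two questions remain open.

**Question 6.3.** Do $L_3(s)^{1/s}$ and $P_3(s)^{1/s}$ converge as $s\to\infty$? If so, what are their limits?

**Question 6.4.** Fix $r\ge4$ and $t\ge2$. Is the logarithm of the number of level sequences of codimension $r$, type $t$ and socle degree $s$ asymptotic to $(r-3)s\log s$?
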